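\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem,microtype,xurl}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[2]
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.3em,itemsep=0.25em}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf1}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\cC}{\mathcal C}
\newcommand{\K}{\mathcal K}
\newcommand{\Sph}{\mathbb S^{n-1}}
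\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\par\medskip\noindent\emph{#1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title{\bfseries Delaunay classification of positive singular solutions\\
to the critical Lane--Emden system of higher order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study positive solutions of
\[
 (-\Delta)^su=v^p,\qquad(-\Delta)^sv=u^q\qquad\text{in }\R^n\setminus\{0\},
\]
where $1\le s<n/2$ and $p,q>0$ lie on the critical hyperbola
$\frac1{p+1}+\frac1{q+1}=\frac{n-2s}{n}$. For every real order in this
range, a solution with a nonremovable singularity at the origin is radial,
strictly decreasing, and satisfies two-sided power bounds. For every
integer order we determine all such solutions: they are the homogeneous
solution and the dilates of a single Delaunay family, parametrized by the
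minimum of the profile or by the energy. The least periods of this family
fill exactly the interval $(2\pi/\omega,\infty)$, where $\omega$ is the
frequency of small oscillations. At integer orders we assume no growth,
integrability or sign condition beyond $u,v>0$, and one exponent may be
sublinear. The classification for $s=1$ is due to Huang, Jiang, Zhou and
Zhou.
\end{abstract}

\section{Introduction}

For a critical equation on the punctured space, one would like to know
every positive solution that is singular at the puncture. The model is
\begin{equation}\label{scalar}
 (-\Delta)^sw=w^{\frac{n+2s}{n-2s}},\qquad w>0\quad\text{in }\R^n\setminus\{0\}.
\end{equation}
For $s=1$, singular solutions are radial by the theorem of Caffarelli,
Gidas and Spruck~\cite{CGS}, and the profile $r^{(n-2)/2}w(r)$ is a
constant or periodic function of $\log r$. The periodic profiles are the
Fowler, or Delaunay, solutions. For $s=2$ the symmetry is due to
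Lin~\cite{Lin}, and the profiles were determined by Frank and
K\"onig~\cite{FK}. K\"onig~\cite{Konig} treated all integer orders, and
Andrade, DelaTorre, K\"onig, Ratzkin, Wei and Yang~\cite{ADKRWY} all real
orders.

This paper concerns the Lane--Emden system
\begin{equation}\label{system}
 (-\Delta)^su=v^p,\qquad(-\Delta)^sv=u^q,\qquad
 u,v>0\quad\text{in }\R^n\setminus\{0\},
\end{equation}
where
\begin{equation}\label{critical}
 1\le s<\frac n2,\qquad p,q>0,\qquad
 \frac1{p+1}+\frac1{q+1}=\frac{n-2s}{n}.
\end{equation}
In integral form, this is the Euler--Lagrange system of the
Hardy--Littlewood--Sobolev inequality with general exponents~\cite{Lieb}.
Equation~\eqref{scalar} is its diagonal case. For $p\ne q$ the system is
not invariant under the Kelvin transform, and its radial equations are not
invariant under reversal of $\log r$.

The closest earlier result is that of Huang, Jiang, Zhou and
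Zhou~\cite{HJZZ}, who proved radial symmetry and the Delaunay
classification for $s=1$. For a second-order system with Hartree
nonlinearities, Feng, Yang and Zhou~\cite{FYZ} proved symmetry, found the
range of periods, and obtained the classification when the Hartree kernel
is sufficiently concentrated.

Two parts of the argument in~\cite{HJZZ} are specific to $s=1$. The a
priori bound uses the classification of entire solutions by Guo, Hu, Peng
and Yuan~\cite{GHPY} and the nondegeneracy theorem of Frank, Kim and
Pistoia~\cite{FKP}. The radial analysis uses a comparison principle in a
four-dimensional phase space, where there is only one expanding direction.
At integer order $m$ the phase space has dimension $4m$, and a periodic
orbit has $2m-1$ expanding directions. We replace both parts, and we use
none of the theorems just quoted.

Set
\[
 k=n-2s,\qquad\alpha=\frac n{q+1},\qquad\beta=\frac n{p+1},\qquad
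 \Phi(x)=\frac{\Gamma(k/2)}{4^s\pi^{n/2}\Gamma(s)}\,|x|^{-k}.
\]
Then
\begin{equation}\label{relations}
 \alpha+\beta=k,\qquad p\beta=n-\beta=\alpha+2s,\qquad
 q\alpha=n-\alpha=\beta+2s,\qquad pq>1,
\end{equation}
and the system is invariant under
$(u,v)\mapsto(\lambda^\alpha u(\lambda\,\cdot),\lambda^\beta v(\lambda\,\cdot))$.
If $s$ is an integer, a \emph{solution} is a positive classical solution in
$C^{2s}(\R^n\setminus\{0\})^2$; no sign is prescribed for
$(-\Delta)^ju$ or $(-\Delta)^jv$. If $s$ is not an integer, it is a pair of
positive continuous functions on $\R^n\setminus\{0\}$ such that
\begin{equation}\label{integral}
 u=\Phi*v^p,\qquad v=\Phi*u^q.
\end{equation}
The origin is \emph{removable} if $u$ and $v$ extend continuously across
it. The extension is then a smooth positive solution in $\R^n$, which we
call \emph{entire}.

Our first theorem holds at every real order.

\begin{theorem}\label{symmetry}
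Let $(u,v)$ be a solution of~\eqref{system}--\eqref{critical} with a
nonremovable origin. Then $u$ and $v$ are radial about the origin and
strictly decreasing in $|x|$, and
\[
 C_1\le|x|^\alpha u(x)\le C_2,\qquad C_1\le|x|^\beta v(x)\le C_2
 \qquad(x\ne0).
\]
Here $C_2$ depends only on $n,s,p$, while $C_1>0$ depends on the solution.
\end{theorem}

For a radial solution, introduce the profiles
\begin{equation}\label{EF}
 U(t)=r^\alpha u(r),\qquad V(t)=r^\beta v(r),\qquad t=\log r.
\end{equation}
When $s=m$ is an integer, put $\alpha_j=\alpha+2j$ and $\beta_j=\beta+2j$.
The radial system becomes
\begin{equation}\label{ODE}
 \prod_{j=0}^{m-1}(\alpha_j-\partial_t)(\beta_j+\partial_t)\,U=V^p,\qquad
 \prod_{j=0}^{m-1}(\beta_j-\partial_t)(\alpha_j+\partial_t)\,V=U^q.
\end{equation}
With $c=\prod_{j=0}^{m-1}\alpha_j\beta_j$, its positive equilibrium is
$(A,B)=(c^{\alpha/(2m)},c^{\beta/(2m)})$. It has a conserved Hamiltonian
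$\cH$, given in~\eqref{Hamiltonian}. The equilibrium energy $E_*$ and the
frequency $\omega>0$ of small oscillations are determined by
\begin{equation}\label{frequency}
 E_*=-\frac{2m}n\,c^{n/(2m)},\qquad
 \prod_{j=0}^{m-1}\Bigl(1+\frac{\omega^2}{\alpha_j^2}\Bigr)
 \Bigl(1+\frac{\omega^2}{\beta_j^2}\Bigr)=pq.
\end{equation}

\begin{theorem}\label{classification}
Let $s=m$ be an integer. The solutions of~\eqref{system}--\eqref{critical}
with a nonremovable origin are precisely the radial pairs with profiles
\[
 (U,V)\equiv(A,B)\qquad\text{or}\qquad
 (U,V)(t)=(U_\eps,V_\eps)(t+t_0),\quad 0<\eps<A.
\]
Here $(U_\eps,V_\eps)$ is the unique positive global solution
of~\eqref{ODE} with $U_\eps(0)=\min_\R U_\eps=\eps$. Its components are
periodic with a common least period $T_\eps$, and each has exactly two
critical points per period, both nondegenerate. The solution determines
$\eps$ and $t_0\in[0,T_\eps)$.

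The energy is a continuous, strictly decreasing function of $\eps$ from
$(0,A)$ onto $(E_*,0)$. The period is continuous in $\eps$, and
\begin{equation}\label{periods}
 T_\eps>\frac{2\pi}\omega,\qquad
 \lim_{\eps\downarrow0}T_\eps=\infty,\qquad
 \lim_{\eps\uparrow A}T_\eps=\frac{2\pi}\omega.
\end{equation}
In particular, the set of least periods is $(2\pi/\omega,\infty)$.
\end{theorem}

For $s=1$ these statements contain Theorems~1.1 and~1.2 of~\cite{HJZZ} and
add the inequality in~\eqref{periods}. For $p=q$ they contain the
classification of singular solutions of~\eqref{scalar} at integer orders.
We do not classify the radial profiles at noninteger orders, we do not
treat $s<1$, and we do not prove that $T_\eps$ is monotone.

Sections~\ref{sec:isolation} and~\ref{sec:symmetry} prove
Theorem~\ref{symmetry}. The main tool is the comparison of superlevel
intervals introduced in~\cite{OpenAI} for the subcritical Lane--Emden
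conjecture, and applied at other orders by Le~\cite{Le} and by Mei and
Wei~\cite{MW}. From~\cite{GHPY} we take the plan of keeping the midpoint
term as a defect and combining it with an isolation theorem and a covering
argument. Lemma~\ref{reflection} is a shorter form of the reflection
argument of~\cite{HJZZ}. The new ingredient is Proposition~\ref{isolation},
which derives isolation from a truncated Pohozaev identity, without
uniqueness or nondegeneracy of ground states. The decay that it requires is
proved in Proposition~\ref{radial} from the log-concavity of the radial
kernel. The idea of using the energy at the minima of both components
appears in~\cite{FYZ}.

Sections~\ref{sec:cyclic}--\ref{sec:completion} prove
Theorem~\ref{classification}. We write~\eqref{ODE} as a cyclic system, as
Feng and Yang~\cite{FY} did for the Hartree equation, and use the
sign-counting function of Mallet-Paret and Smith~\cite{MPS}. The
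Hamiltonian structure places the neutral Floquet multipliers in the middle
of the spectrum. We then slide the periodic family toward an arbitrary
solution until the two touch. The lower bound for the period follows the
comparison of logarithmic derivatives in~\cite{FY,FYZ}.

We write $f=u^q$, $g=v^p$, $M=\max\{u^{1/\alpha},v^{1/\beta}\}$ and
$\jp x=(1+|x|^2)^{1/2}$. The constant $C$ may change from line to line.

\section{Riesz potentials and entire limits}\label{sec:isolation}

The results of this section and the next are symmetric in the two
components. We may therefore assume $p\le q$, so that $q>1$ and
$\alpha\le\beta$.

\subsection{The Riesz representation at a puncture}

\begin{lemma}\label{Riesz}
Every solution has the following properties.
\begin{enumerate}
\item It satisfies~\eqref{integral}, also when $s$ is an integer.
\item There is $C=C(n,s,p)$ such that, for all $x\in\R^n$ and $r>0$,
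\begin{equation}\label{source}
 \int_{B_r(x)}f\le Cr^\alpha,\qquad\int_{B_r(x)}g\le Cr^\beta.
\end{equation}
\item The functions $u,v$ belong to
$C^1(\R^n\setminus\{0\})\cap W^{1,1}_{\rm loc}(\R^n)$, with
$\nabla u=\nabla\Phi*g$ and $\nabla v=\nabla\Phi*f$. If one of them is
bounded near the origin, then the origin is removable.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: Integer orders.}
Let $s=m$. Choose a radially nonincreasing $\chi\in C_c^\infty(B_1)$ equal
to one near zero, and put $\Phi_\delta=\chi(\cdot/\delta)\Phi$. Applying
$(-\Delta)^m$ to $\Phi_\delta$ gives
\begin{equation}\label{localrep}
 v=\Phi_\delta*f+H_\delta*v,\qquad
 H_\delta\in C_c^\infty(B_\delta),\quad|H_\delta|\le C\delta^{-n},
\end{equation}
at points whose $\delta$-neighborhood lies where the equation holds.

Suppose first that the system holds near $\overline B_2$, and let
$a(r)=\int_{B_r}v$. Take $1\le r<R\le2$ and $\delta=(R-r)/4$. Testing the
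equations with cutoff functions, and using $q>1$, we get
\[
 \int_{B_{r+\delta}}f\le C\delta^{-2m}a(R),\qquad
 \int_{B_r}g\le C\delta^{-2m}\int_{B_{r+\delta}}u\le C\delta^{-4m}a(R)^{1/q}.
\]
Fix $\kappa\in(1,n/k)$. By~\eqref{localrep} and Young's inequality,
$\|v\|_{L^\kappa(B_r)}\le C\delta^{-n}a(R)$. H\"older's inequality gives
$\vartheta\in(0,1]$, equal to one if $p\ge1$, such that
\[
 a(r)\le C\Bigl(\int_{B_r}g\Bigr)^{\vartheta/p}\|v\|_{L^\kappa(B_r)}^{1-\vartheta}
 \le C\delta^{-C}a(R)^{\lambda},\qquad
 \lambda=1-\vartheta+\frac\vartheta{pq}<1.
\]
Iteration along the radii $2-2^{-i}$ yields $a(3/2)\le C$. Hence the
integrals of $u,v,f,g$ over $B_1$ are universally bounded.

Rescale this bound and sum over dyadic annuli about the origin. We find
$f,g\in L^1_{\rm loc}(\R^n)$, $\int_{B_r}u\le Cr^{n-\alpha}$ and
$\int_{B_r}v\le Cr^{n-\beta}$. Cutting a test function off in $B_r$
therefore produces errors $O(r^\beta)$ and $O(r^\alpha)$ in the two
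equations. So the system holds in $\mathcal D'(\R^n)$,
and~\eqref{localrep} is valid for every $\delta$. As $\delta\to\infty$ its
last term is $O(\delta^{-\beta})$, whence $v=\Phi*f$. In the same way,
$u=\Phi*g$.

\step{Step 2: Consequences of the representation.}
Since the potentials are finite, $f$ and $g$ are locally integrable. On a
unit ball $B'$ we have $u\ge C^{-1}\int_{B'}g$ and $v\ge C^{-1}\int_{B'}f$.
Thus $(\int_{B'}f)^{pq}\le C\int_{B'}f$, and similarly for $g$. As $pq>1$,
this proves~\eqref{source} for $r=1$, and scaling gives the general case.
Dyadic summation yields, for every $\sigma<\alpha$,
\begin{equation}\label{tails}
 \int_{|y-x|>r}\frac{g(y)\dd y}{|x-y|^{k-\sigma}}\le Cr^{\sigma-\alpha},\qquad
 \int_{|y-x|>r}\frac{f(y)\dd y}{|x-y|^{k-\sigma}}\le Cr^{\sigma-\beta}.
\end{equation}
Because $k+1<n$, the kernel $\nabla\Phi$ is locally integrable. Together
with~\eqref{tails}, this gives the formulas for the gradients. If $u$ is
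bounded near zero, then $v=\Phi*f$ is continuous there, and then so is
$u=\Phi*g$. The other case is the same.
\end{proof}

We shall also consider solutions whose puncture is at another point. An
entire solution may be regarded as punctured anywhere.

\begin{lemma}\label{compactness}
Let $(u_j,v_j)$ be solutions with punctures $a_j$, where $|a_j|\to\infty$.
Suppose that $M_j(0)=1$ and $M_j\le2$ in $B_j$. Then a subsequence
converges locally uniformly to a bounded positive entire solution.
\end{lemma}

\begin{proof}
By~\eqref{tails} with $\sigma=-1$, the gradients are locally uniformly
bounded. By~\eqref{tails} with $\sigma=0$, we may pass to the limit
in~\eqref{integral}. The limit is nontrivial, so~\eqref{integral} shows
that both of its components are positive.
\end{proof}

\subsection{Radial profiles and removability}

Write $\check K(t)=K(-t)$. For a radial solution, \eqref{integral} reads
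\begin{equation}\label{line}
 U=K*V^p,\qquad V=\check K*U^q,\qquad
 K(t)=\ee^{\alpha t}\int_{\Sph}\Phi(\ee^te_1-y)\dd S(y).
\end{equation}
The classical formula for the Riesz potential of a power gives
\begin{equation}\label{Laplace}
 \int_\R K(t)\ee^{-\lambda t}\dd t=4^{-s}\,
 \frac{\Gamma(\frac{\alpha-\lambda}2)}{\Gamma(\frac{\alpha-\lambda}2+s)}\,
 \frac{\Gamma(\frac{\beta+\lambda}2)}{\Gamma(\frac{\beta+\lambda}2+s)}
 \qquad(-\beta<\lambda<\alpha).
\end{equation}
By Euler's beta integral, $K$ is therefore a positive multiple of
$K_\beta*\check K_\alpha$, where
$K_b(t)=\ee^{-bt}(1-\ee^{-2t})^{s-1}\one_{\{t>0\}}$. Since $s\ge1$, both
factors are log-concave, and hence so is $K$. Moreover,
$K\asymp\ee^{\alpha t}$ at $-\infty$ and $K\asymp\ee^{-\beta t}$ at
$+\infty$. Thus $-\beta\le K'/K\le\alpha$ and
$K\le C\min\{\ee^{\alpha t},\ee^{-\beta t}\}$.

By~\eqref{source}, the integrals of $U^q$ and $V^p$ over unit intervals are
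universally bounded. We conclude from~\eqref{line} that
\begin{equation}\label{Harnack}
 U,V\le C,\qquad|U'|\le\beta U,\qquad|V'|\le\beta V,\qquad
 V^p\le CU,\qquad U^q\le CV,
\end{equation}
with $C=C(n,s,p)$. The last two bounds follow from the derivative bounds by
restricting the convolutions to a unit interval.

\begin{proposition}\label{radial}
Let $(u,v)$ be a solution that is radial about the origin. Then either $U$
and $V$ are bounded away from zero, or the origin is removable and
\begin{equation}\label{fast}
 u(x)^q\le C\jp x^{-n-\eta}\qquad\text{for some }C,\eta>0.
\end{equation}
In particular, every radial entire solution satisfies~\eqref{fast}.
\end{proposition}

\begin{proof}
By~\eqref{Harnack}, we may assume that $\inf U=0$.

\step{Step 1: The Pohozaev invariant.}
Put $Q(x,y)=K'(x-y)U(x)^qV(y)^p-K'(y-x)V(x)^pU(y)^q$ and
\[
 P=\frac{U(t_0)^{q+1}}{q+1}+\frac{V(t_0)^{p+1}}{p+1}
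 -\iint_{x<t_0<y}Q(x,y)\dd x\dd y.
\]
As $Q$ is antisymmetric, the derivative of the double integral in $t_0$ is
$\int_\R Q(t_0,y)\dd y=(U^qU'+V^pV')(t_0)$. Hence $P$ does not depend on
$t_0$. If $U(t_j)\to0$, then~\eqref{Harnack} shows that $U(t_j+\cdot)$ and
$V(t_j+\cdot)$ tend to zero pointwise. Dominated convergence gives $P=0$.

Fix $t_0$ and split $V=V_-+V_+$, where
$V_+(t)=\int_{t_0}^\infty K(y-t)U(y)^q\dd y$. Let $\theta=V_+/V$. By
log-concavity, $-K'(y-t)/K(y-t)$ is nondecreasing in $y$. Hence
$V_+'/V_+\ge V_-'/V_-$, that is, $\theta'\ge0$. The double integral equals
$\int_{-\infty}^{t_0}V^pV_+'-\int_{t_0}^\infty V^pV_-'$. Substitute
$V_+=\theta V$ and $V_-=(1-\theta)V$, and integrate by parts. Since
$V_\pm\to0$ at $\mp\infty$, the identity $P=0$ becomes
\[
 \frac{U(t_0)^{q+1}}{q+1}=\frac p{p+1}\int_\R V^{p+1}\theta'\dd t.
\]
For $a<t_0<b$ we have $V_+(a)\le C\ee^{-\alpha(t_0-a)}$ and
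$V_-(b)\le C\ee^{-\alpha(b-t_0)}$. Therefore
\begin{equation}\label{window}
 \frac{U(t_0)^{q+1}}{q+1}\ge
 p\Bigl(1-\frac{C\ee^{-\alpha(t_0-a)}}{V(a)}-\frac{C\ee^{-\alpha(b-t_0)}}{V(b)}\Bigr)
 \min_{[a,b]}\frac{V^{p+1}}{p+1}.
\end{equation}
The same inequality holds with $(U,q)$ and $(V,p)$ interchanged.

\step{Step 2: Convergence to zero.}
Suppose that $\liminf_{t\to+\infty}U>0$. Take $a=t_0/2$ and $b=2t_0$
in~\eqref{window} and in its counterpart. The positive lower limits $\mu$
of $U^{q+1}/(q+1)$ and $\nu$ of $V^{p+1}/(p+1)$ then satisfy $\mu\ge p\nu$
and $\nu\ge q\mu$. This contradicts $pq>1$.

Suppose next that $\liminf_{t\to+\infty}U=0<\limsup_{t\to+\infty}U$. Then
there are intervals $[a_j,b_j]$ such that $U$ and $V$ stay away from zero
at the endpoints, while their minima tend to zero. By~\eqref{Harnack}, the
distance from the minimum points to the endpoints tends to infinity.
Apply~\eqref{window} at a minimum point of $U$, and its counterpart at a
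minimum point of $V$. Multiplying the results gives $1\ge pq(1-o(1))$,
again a contradiction. The same arguments apply at $-\infty$. Thus
$U,V\to0$ at both ends.

\step{Step 3: Rates.}
Let $\mu(t)=\sup_{|y|\ge t}U(y)$, and fix $\lambda\in(1,pq)$. Use
$K\le C\ee^{-\alpha|t|}$ in both equations of~\eqref{line}, with the
intermediate radius $\sqrt\lambda\,t$. This gives
\[
 \mu(\lambda t)\le C\mu(t)^{pq}+C\ee^{-c_0t}\qquad(t>0)
\]
for some $c_0>0$. Choose $\delta\in(0,1)$ with
$C\delta^{pq-\lambda}\le\frac12$. Then choose $t_1$ so large that
$\mu(t_1)\le\delta$ and $C\ee^{-c_0t}\le\frac12\delta^{\lambda t/t_1}$ for
$t\ge t_1$. By induction, $\mu(\lambda^it_1)\le\delta^{\lambda^i}$. Hence
$U$ decays exponentially at both ends.

Suppose that $U$ decays at the exponential rate $\sigma$ at $+\infty$.
By~\eqref{line}, $V$ decays at every rate below $\min\{q\sigma,\alpha\}$,
and then $U$ at every rate below $\min\{pq\sigma,p\alpha,\beta\}$. Since
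$pq>1$, iteration gives every rate below $\min\{p\alpha,\beta\}$. This
number exceeds $\alpha/q$, so $u^q=r^{\alpha-n}U^q=O(r^{-n-\eta})$.

At $-\infty$ the roles of $\alpha$ and $\beta$ are exchanged. We obtain
every rate below $\alpha$ for $U$, and every rate below $\beta$ for $V$.
As $p\beta>\alpha$, one more use of~\eqref{line} gives
$U=O(\ee^{\alpha t})$. Thus $u$ is bounded near zero, and
Lemma~\ref{Riesz}(iii) applies.

Finally, a radial entire solution has $U\to0$ at $-\infty$, so it falls
under the second alternative.
\end{proof}

\subsection{Isolation of an entire limit}

\begin{proposition}\label{isolation}
Let $(u_j,v_j)$ be solutions with punctures $a_j$, where $|a_j|\to\infty$.
Suppose that they converge locally uniformly to an entire solution
$(\cU,\cV)$ satisfying~\eqref{fast}. Then, for large $j$, the puncture is
removable and $M_j\le C\jp x^{-1}$ in $\R^n$.
\end{proposition}

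\begin{proof}
\emph{Step 1: Truncation.}
Choose $F=C_0\jp x^{-n-\eta}$ with $F\ge2\cU^q$. There are $R_j\to\infty$
such that $f_j<F$ in $B_{R_j}$. Set
\[
 \hat f_j=\min\{f_j,F\},\qquad\hat v_j=\Phi*\hat f_j\le v_j,\qquad
 w_j=g_j-\hat v_j^{\,p}\ge0,\qquad\Lambda=\beta+x\cdot\nabla.
\]
Separating the regions $|y-x|<\jp x/2$ and $|y-x|\ge\jp x/2$, we see that
\begin{equation}\label{Ftail}
 \int_{|y|\ge R}F(y)\bigl(|x-y|^{-k}+\jp x|x-y|^{-k-1}\bigr)\dd y
 \le C\jp R^{-\eta}\jp x^{-k}\qquad(R\ge0).
\end{equation}
It follows that $\cV\asymp\jp x^{-k}$, and that
$\Lambda\cV/\cV\to\beta-k=-\alpha$ at infinity. Since
$\hat f_j\to\cU^q$ locally uniformly, it also follows that
\begin{equation}\label{vhat}
 |\hat v_j-\cV|+|\Lambda\hat v_j-\Lambda\cV|=o(1)\,\cV
 \qquad\text{uniformly in }\R^n.
\end{equation}
Hence $\Phi*\hat v_j^{\,p}=(1+o(1))\,\cU\le F^{1/q}$ for large $j$.
Therefore
\begin{equation}\label{excess}
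 (u_j-F^{1/q})_+\le\one_{\{|x|\ge R_j\}}\,\Phi*w_j.
\end{equation}

\step{Step 2: The truncated Pohozaev identity.}
By~\eqref{tails}, $\int g_j\cV<\infty$. In view of~\eqref{Ftail}, all
integrals below converge absolutely. Let
$\Psi(x,y)=\int_0^y\min\{\xi^q,F(x)\}\dd\xi$. Integrating
$\dv(x\Psi(x,u_j))$ over $\R^n$ and using $\alpha(q+1)=n$, we obtain
\[
 \int\hat f_j\,(\alpha u_j+x\cdot\nabla u_j)
 =-\int(u_j-F^{1/q})_+\bigl((n-\alpha)F+x\cdot\nabla F\bigr).
\]
On the other hand, $k\Phi+x\cdot\nabla\Phi=0$ and $\alpha+\beta=k$ show
that the left side equals $-\int g_j\Lambda\hat v_j$. Moreover,
$\int\hat v_j^{\,p}\Lambda\hat v_j=\frac1{p+1}\int\dv(x\hat v_j^{\,p+1})=0$.
By~\eqref{excess} and~\eqref{Ftail},
\begin{equation}\label{upper}
 -\int w_j\Lambda\hat v_j\le C\int_{|x|\ge R_j}F\,(\Phi*w_j)
 \le CR_j^{-\eta}\int w_j\cV.
\end{equation}

\step{Step 3: The reverse inequality.}
Let $\mu(\rho)=\int_{B_\rho}\cV^p$. Since
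$p\cV^{p-1}\Lambda\cV=\dv(x\cV^p)-\beta\cV^p$, we have
\[
 c_1(\rho):=-\int_{B_\rho}p\cV^{p-1}\Lambda\cV
 =-\rho^{\beta+1}\bigl(\rho^{-\beta}\mu(\rho)\bigr)'.
\]
As $pk>n-\beta$, the positive function $\rho^{-\beta}\mu(\rho)$ tends to
zero at infinity. So we can fix $\rho$ such that $c_1(\rho)>0$ and
$-\Lambda\cV\ge\frac\alpha2\cV$ outside $B_\rho$. By~\eqref{vhat},
$-\Lambda\hat v_j\ge\frac\alpha4\cV$ there for large $j$.

The function $f_j-\hat f_j$ is nonnegative and vanishes in $B_{R_j}$. Hence
its potential $v_j-\hat v_j$ equals $(1+o(1))\delta_j$ uniformly in
$B_\rho$, where $\delta_j=(v_j-\hat v_j)(0)$. Thus
$w_j=(p\cV^{p-1}+o(1))\delta_j$ in $B_\rho$, and
\[
 -\int_{B_\rho}w_j\Lambda\hat v_j=(c_1(\rho)+o(1))\delta_j
 \ge C^{-1}\int_{B_\rho}w_j\cV.
\]
Adding the exterior part gives
$-\int w_j\Lambda\hat v_j\ge C^{-1}\int w_j\cV$. Comparison
with~\eqref{upper} shows that $w_j=0$ for large $j$. Then $v_j=\hat v_j$
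and $f_j=\hat f_j\le F$. The conclusion follows from
Lemma~\ref{Riesz}(iii), since $k>\beta$ and $n>q\alpha$.
\end{proof}

\section{Radial symmetry}\label{sec:symmetry}

We first show that the bound $M\le C/|x|$ implies symmetry. We then prove
this bound for bounded entire solutions, and deduce it for singular
solutions by a blow-up argument.

\subsection{Layers and their midpoints}

Fix $e\in\Sph$. A \emph{layer} of $f$ at height $h>0$ is a connected
component of $\{f>h\}\cap(z+\R e)$, where $z\in e^\perp$; the line through
the puncture is discarded. Let $\lambda_f$ be the measure on layers formed
from $\mathrm dz\dd h$ and the counting measure. For $0<h<f(x)$, let
$I(x,h)$ be the layer through $x$. Its endpoints are semicontinuous in
$(e,x,h)$, and Tonelli's theorem gives
\begin{equation}\label{layercake}
 \int\!\!\int_IG(x,I)\dd x\dd\lambda_f(I)
 =\int_{\R^n}\int_0^{f(x)}G(x,I(x,h))\dd h\dd x\qquad(G\ge0).
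\end{equation}
Integrals over a layer are taken with respect to length. The layers $J$ of
$g$ and the measure $\lambda_g$ are defined in the same way.

For a bounded layer $I$, denote by $a_I,b_I$ its endpoints in the order
given by $e$, and put $c_I=\frac12(a_I+b_I)\cdot e$. For bounded layers on
distinct lines, set
\[
 \cF(I,J)=\int_I\int_J\partial_e\Phi(x-y)\dd y\dd x,\qquad
 D(I,J)=-(c_I-c_J)\,\cF(I,J).
\]
Let $\kappa(t)$ be the value of $\Phi(x-y)$ when $x,y$ lie on the two lines
and $(x-y)\cdot e=t$. Let $\Theta$ be the convolution of the indicator
functions of two centered intervals of lengths $|I|$ and $|J|$. Then
\[
 \cF(I,J)=\int_0^\infty\kappa'(t)\bigl[\Theta(c_I-c_J-t)-\Theta(c_I-c_J+t)\bigr]\dd t.
\]
Here $\kappa'<0$, and $\Theta$ is even, compactly supported and
nonincreasing on $[0,\infty)$. Hence
\begin{equation}\label{sign}
 D(I,J)\ge0,\qquad\text{with equality only if }c_I=c_J.
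\end{equation}

\begin{lemma}\label{midpoints}
Suppose that, for almost every $e$, almost all layers are bounded and
$c_I=c_J$ for $\lambda_f\otimes\lambda_g$-almost every pair. Then $u$ and
$v$ are radial about a common point and strictly decreasing. If the origin
is nonremovable, this point is the origin.
\end{lemma}

\begin{proof}
For each such $e$, almost all midpoints $c_I$ and $c_J$ have a common value
$c(e)$. So $u$ and $v$ are even about the hyperplane $\{x\cdot e=c(e)\}$.
Furthermore,
\[
 \partial_eu(x)=\int\bigl[\Phi(x-a_J)-\Phi(x-b_J)\bigr]\dd\lambda_g(J)
\]
has the sign of $c(e)-x\cdot e$, and so does $\partial_ev(x)$.

If the origin is nonremovable, then $c(e)=0$, since otherwise the
reflection would make $u$ bounded near zero. If the solution is entire,
intersect $n$ of the hyperplanes with linearly independent normals. At
their common point $\nabla u=0$, so this point lies on all the hyperplanes.
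In both cases the solution is invariant under a dense set of reflections
fixing one point. The sign of the derivatives gives strict decrease.
\end{proof}

\begin{lemma}\label{reflection}
If $M(x)\le C/|x|$, then the conclusion of Lemma~\ref{midpoints} holds.
\end{lemma}

\begin{proof}
Fix $e$. All layers are bounded, since $f$ and $g$ vanish at infinity. Let
$\xi=\one_{(a,\infty)}$ with $a>0$, or $\xi=-\one_{(-\infty,a)}$ with
$a<0$. A layer of $f$ that meets $B_{|a|}$ and has height greater than
$\max_{\partial B_{|a|}}f$ stays inside $B_{|a|}$, so $\xi(c_I)=0$ for it.
Therefore
\[
 \int_0^{f(x)}|\xi(c_{I(x,h)})|\dd h\le C\jp x^{\alpha-n}.
\]
Also $|\nabla\Phi|*g\le C|x|^{-\alpha-1}$, because $g\le C|x|^{\beta-n}$.
The product of these two bounds is integrable. By~\eqref{layercake},
$\xi(c_I)\cF(I,J)$ is integrable with respect to
$\lambda_f\otimes\lambda_g$. Its integral vanishes, since
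\[
 \int\cF(I,J)\dd\lambda_g(J)=\int_I\partial_eu=u(b_I)-u(a_I)=0.
\]
The same holds for $\xi(c_J)\cF(I,J)$. The difference
$(\xi(c_I)-\xi(c_J))\cF(I,J)$ is nonpositive by~\eqref{sign}, and is
negative unless $\xi(c_I)=\xi(c_J)$. Letting $a$ run through the nonzero
rationals, we obtain $c_I=c_J$ for almost every pair.
\end{proof}

\subsection{Bounded entire solutions}

In this subsection $(u,v)$ is entire, $\mathrm de$ is the normalized
measure on $\Sph$, and $\sigma=\frac12\min\{1,\alpha\}$. Suppose that
$I(x,h)$ extends beyond distance $r$ from $x$ for a set of directions of
measure $\mu$. Then $\mu hr^n\le Cr^\alpha$ by~\eqref{source}. Integrating
in $r$ gives
\begin{equation}\label{length}
 \int_{\Sph}|I(x,h)|^\sigma\dd e\le Ch^{-\sigma/(n-\alpha)}.
\end{equation}
For the layers of $g$, the same holds with $\beta$ in place of $\alpha$. In
particular, for almost every $e$, almost all layers are bounded. For a ball
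$\Omega$, define the \emph{defect}
\[
 \cD(\Omega)=\int_{\Sph}\iint_{I,J\subset\Omega}D(I,J)
 \dd\lambda_f(I)\dd\lambda_g(J)\dd e.
\]
It is invariant under the scaling of the system, and it is superadditive
over disjoint balls.

\begin{lemma}\label{defect}
For every $R>0$, we have
$\cD(B_R)\le CR^{-\sigma}\int_{B_{2R}}M^{n-\sigma}\dd x$.
\end{lemma}

\begin{proof}
Dilate $I$ and $J$ along their lines and differentiate
$\int_I\int_J\Phi(x-y)$. This can be done either by a change of variables
or by moving the four endpoints. Equating the results gives
\begin{equation}\label{pair}
 D(I,J)=S(I,J)+S(J,I)-\int_I\int_J
 \Bigl(2-k\frac{(e\cdot(x-y))^2}{|x-y|^2}\Bigr)\Phi(x-y)\dd y\dd x,
\end{equation}
where
$S(I,J)=\frac12|I|\int_J\bigl(\Phi(a_I-y)+\Phi(b_I-y)\bigr)\dd y\ge0$.

Let $\chi(x)=\min\{1,(2-|x|/R)_+\}$ and $\chi_I=\inf_I\chi$.
Multiply~\eqref{pair} by $\min\{\chi_I,\chi_J\}$ and integrate over all
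pairs and directions. The left side is at least $\cD(B_R)$. If $I$ has
height $h$, then $\int S(I,J)\dd\lambda_g(J)=|I|h^{1/q}$. So the first two
terms on the right contribute at most
\begin{equation}\label{endpoints}
 \frac q{q+1}\int\chi fu+\frac p{p+1}\int\chi gv
 =\iint\Bigl(\frac{q\,\chi(x)}{q+1}+\frac{p\,\chi(y)}{p+1}\Bigr)
 f(x)g(y)\Phi(x-y)\dd x\dd y.
\end{equation}
In the last term of~\eqref{pair}, replace the weight by
$\min\{\chi(x),\chi(y)\}$. The change in the weight is at most
$(\chi(x)-\chi_I)+(\chi(y)-\chi_J)$, and
$\chi(x)-\chi_I\le\one_{B_{2R}}(x)(|I|/R)^\sigma$.
By~\eqref{layercake} and~\eqref{length}, the resulting error is at most
\[
 CR^{-\sigma}\int_{B_{2R}}
 \bigl(uf^{1-\sigma/(n-\alpha)}+vg^{1-\sigma/(n-\beta)}\bigr)
 \le CR^{-\sigma}\int_{B_{2R}}M^{n-\sigma}.
\]
After the replacement, averaging in $e$ turns the bracket in~\eqref{pair}
into $2-k/n$. By~\eqref{critical}, this equals
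$\frac q{q+1}+\frac p{p+1}$. Subtracting from~\eqref{endpoints} leaves at
most
\[
 \iint|\chi(x)-\chi(y)|f(x)g(y)\Phi(x-y)\dd x\dd y.
\]
Here
$|\chi(x)-\chi(y)|\le(\one_{B_{2R}}(x)+\one_{B_{2R}}(y))(|x-y|/R)^\sigma$.
By~\eqref{tails} with $r=1/M(x)$,
\[
 f(x)\int|x-y|^\sigma\Phi(x-y)g(y)\dd y
 \le f(x)\bigl(r^\sigma u(x)+Cr^{\sigma-\alpha}\bigr)\le CM(x)^{n-\sigma}.
\]
The same bound holds with $f$ and $g$ interchanged, which completes the
proof.
\end{proof}

\begin{proposition}\label{entire}
Every bounded entire solution is radial about some point and
satisfies~\eqref{fast}.
\end{proposition}

\begin{proof}
By Lemma~\ref{reflection} and Proposition~\ref{radial}, it suffices to
prove that $\jp xM(x)$ is bounded. Suppose that it is not. Given $L\ge1$,
call a point $x$ \emph{$L$-good} if $M\le2M(x)$ in the ball
$\Omega_x=B_{L/M(x)}(x)$.

\step{Step 1: For some $L$, every $L$-good point satisfies
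$\cD(\Omega_x)\ge1/L$.}
Otherwise, rescaling gives entire solutions with $M_j(0)=1$, with
$M_j\le2$ in $B_j$, and with defect less than $1/j$ in $B_j$. By
Lemma~\ref{compactness}, a subsequence converges to an entire solution.

Use~\eqref{layercake} to write the defect as an integral of
$D(I,J)/(|I||J|)$ in the variables $(e,x,y)$ and the two heights. For
distinct lines, this quotient is continuous in the endpoints. If the
limiting layer $I(x,h)$ is bounded, the endpoints of the approximating
layers converge to its endpoints, unless $h$ is a local minimum value of
the limiting source on that line. There are only countably many such
values. By Fatou's lemma, the limit has zero defect in every ball.

By~\eqref{sign} and Lemma~\ref{midpoints}, the limit is radial, so it
satisfies~\eqref{fast} by Proposition~\ref{radial}.
Proposition~\ref{isolation} now gives $M_j\le C\jp x^{-1}$ for large $j$.
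Undoing the rescaling contradicts our assumption. We fix $L$ from now on.

\step{Step 2: Selection of points.}
Start from any $x$. As long as the current point is not good, move to a
point of its ball at which $M$ is more than twice as large. Since $M$ is
bounded, this stops at a good point $y$ with $M(y)\ge M(x)$ and
$|y-x|\le2L/M(x)$.

By Vitali's procedure, taking the dyadic classes of radii in increasing
order, we choose a set $Z$ of good points with disjoint balls, such that
every good ball meets a chosen ball of at most twice its radius. Then
\begin{equation}\label{distance}
 M(x)\dist(x,Z)\le5L\qquad(x\in\R^n).
\end{equation}
Let $N(R)=1+\#(Z\cap B_R)$. The radii are bounded below, so
$N(R)\le C(1+R)^n$.

\step{Step 3: Counting.}
At most one chosen ball with center in $B_R$ has radius $R$ or more, and
the others lie in $B_{2R}$. By Step~1, Lemma~\ref{defect}
and~\eqref{distance}, for $0<r\le R$,
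\begin{align*}
 N(R)&\le2+L\,\cD(B_{2R})
 \le2+CR^{-\sigma}\int_{B_{4R}}\dist(x,Z)^{\sigma-n}\dd x\\
 &\le2+CR^{-\sigma}\bigl(N(8R)\,r^\sigma+R^nr^{\sigma-n}\bigr).
\end{align*}
The choice $r=R\,N(8R)^{-1/n}$ gives $N(R)\le CN(8R)^{1-\sigma/n}$, with
$C\ge1$ independent of $R$. Iterating,
\[
 N(R)\le C^{n/\sigma}N(8^jR)^{(1-\sigma/n)^j}\longrightarrow C^{n/\sigma}
 \qquad(j\to\infty).
\]
So $Z$ is finite. By~\eqref{distance}, $\jp xM(x)$ is bounded, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{symmetry}]
Suppose that $|x|M(x)$ is unbounded. The doubling
lemma~\cite[Lemma~5.1]{PQS} provides points $y_j$ such that
$|y_j|M(y_j)>2j$ and $M\le2M(y_j)$ in $B_{j/M(y_j)}(y_j)$. Rescale about
$y_j$ by the factor $1/M(y_j)$. The punctures tend to infinity, and by
Lemma~\ref{compactness} a subsequence converges to a bounded entire
solution. This limit satisfies~\eqref{fast} by Proposition~\ref{entire}.
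Proposition~\ref{isolation} then makes the origin removable, contrary to
the hypothesis.

Hence $M\le C/|x|$, and Lemma~\ref{reflection} gives radial symmetry and
strict decrease. The upper bounds follow from~\eqref{Harnack}, and the
lower bounds from Proposition~\ref{radial}.
\end{proof}

\section{The cyclic structure of the radial flow}\label{sec:cyclic}

From now on $s=m$ is an integer, and no ordering of $p$ and $q$ is assumed.

\subsection{Bounds and compactness}

Let $\tau_1,\dots,\tau_{2m}$ be the numbers $-1/\alpha_j$ and $1/\beta_j$,
$0\le j<m$, in any order, and put $\tau_{4m+1-i}=-\tau_i$. Set $p_{2m}=p$,
$p_{4m}=q$, and $p_i=1$ otherwise. With $z_1=U/A$ and $z_{2m+1}=V/B$,
system~\eqref{ODE} is equivalent to
\begin{equation}\label{chain}
 z_i+\tau_iz_i'=z_{i+1}^{p_i},\qquad i\in\mathbb Z/4m\mathbb Z.
\end{equation}
This system is Hamiltonian with respect to a constant multiple of the form
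$\sum_{i=1}^{2m}\tau_i\dd z_i\wedge\mathrm dz_{4m+1-i}$, with
\begin{equation}\label{Hamiltonian}
 \cH(z)=cAB\Bigl(\sum_{i=1}^{2m-1}z_{i+1}z_{4m+1-i}-\sum_{i=1}^{2m}z_iz_{4m+1-i}
 +\frac{z_1^{q+1}}{q+1}+\frac{z_{2m+1}^{p+1}}{p+1}\Bigr).
\end{equation}
For $m=1$ this is the energy used in~\cite{HJZZ}. The nonnegative
equilibria are $0$ and $z_*=(1,\dots,1)$, with energies $0$ and $E_*$.

Let $G_i(t)=|\tau_i|^{-1}\ee^{-t/\tau_i}\one_{\{t/\tau_i>0\}}$. This
probability density is the Green function of $1+\tau_i\partial_t$, and
$cK=G_1*\dots*G_{2m}$ by~\eqref{Laplace}. A positive global solution
of~\eqref{ODE} defines a radial solution of~\eqref{system}. By
Lemma~\ref{Riesz}, \eqref{line} and~\eqref{Harnack}, it therefore satisfies
\begin{equation}\label{Green}
 z_i=G_i*z_{i+1}^{p_i},\qquad0<z_i\le C.
\end{equation}
Let $\K\subset(0,\infty)^{4m}\cup\{0\}$ consist of $0$ and all values of
such solutions. A locally uniform limit of solutions satisfies the integral
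equations in~\eqref{Green}. Since $K>0$, it is either zero or positive in
every component. By the Arzel\`a--Ascoli theorem, $\K$ is compact. The
vector field is smooth near every point of $\K\setminus\{0\}$.

The maxima of a positive periodic solution satisfy
$\max z_1\le(\max z_1)^{pq}$, by~\eqref{Green}. Hence
\begin{equation}\label{maximum}
 \max U\ge A.
\end{equation}

\subsection{Sign changes and Floquet multipliers}

The difference of two positive solutions of~\eqref{chain}, and every
solution of the variational equation along a positive solution, satisfies a
system
\begin{equation}\label{linear}
 \tau_i\zeta_i'=-\zeta_i+b_i(t)\zeta_{i+1},\qquad i\in\mathbb Z/4m\mathbb Z,
\end{equation}
with continuous positive coefficients $b_i$. For a vector with nonzero
coordinates, let
\[
 \cN(\zeta)=\#\{i:\tau_i\zeta_i\zeta_{i+1}<0\}.
\]
This number is even, since exactly $2m$ of the $\tau_i$ are negative. It
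extends to a locally constant function on the open set
\[
 \cW=\{\zeta\in\R^{4m}:\tau_{i-1}\tau_i\zeta_{i-1}\zeta_{i+1}<0
 \text{ whenever }\zeta_i=0\}.
\]
We use the following facts on cyclic systems with positive feedback.

\begin{lemma}[Mallet-Paret and Smith {\cite[Sections~1 and~2]{MPS}}]\label{MPS}
\leavevmode
\begin{enumerate}
\item A nontrivial solution of~\eqref{linear} lies in $\cW$ outside a
finite set of times. The function $\cN(\zeta(t))$ is nonincreasing, and it
drops strictly across each exceptional time.
\item Suppose that the $b_i$ are periodic, and list the Floquet multipliers
with multiplicity so that $|\mu_1|\ge\dots\ge|\mu_{4m}|$. Then
$|\mu_{2h-1}|>|\mu_{2h}|$ for $1\le h\le2m$. For $0\le h\le2m$, let $Y_h$
be the real invariant subspace of the monodromy matrix belonging to
$\mu_{2h}$ and $\mu_{2h+1}$, omitting the indices $0$ and $4m+1$. Then
$Y_h\setminus\{0\}\subset\cW$, and $\cN=2h$ on this set.
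\end{enumerate}
\end{lemma}

Let $\cC=\{\zeta\in\cW:\cN(\zeta)=2m\}$. This set is open and contains
$(0,\infty)^{4m}$. No vector in $\cC$ has two consecutive zero coordinates.
We call a solution of~\eqref{linear} \emph{central} if it lies in $\cC$ at
all times. Lemma~\ref{MPS}(i) has two consequences.
\begin{enumerate}[label=\textup{(C\arabic*)},leftmargin=3em]
\item A solution that lies in $\cC$ at arbitrarily large positive and
negative times is central.
\item A nontrivial solution that is a pointwise limit of central solutions,
possibly of other systems~\eqref{linear}, is central.
\end{enumerate}
Indeed, (C1) follows from the monotonicity and the strict drop of $\cN$. In
(C2), the limit has $\cN=2m$ whenever it lies in $\cW$, so (C1) applies.

\begin{lemma}\label{Floquet}
Let $z$ be a positive nonconstant periodic solution. Its Floquet multiplier
$1$ has algebraic multiplicity two, and all critical points of $U$ and $V$
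are nondegenerate. If $\zeta$ is a central solution of the variational
equation and $\mathrm d\cH_{z(0)}(\zeta(0))=0$, then $\zeta$ is a multiple
of $z'$.
\end{lemma}

\begin{proof}
The monodromy matrix is symplectic, so $|\mu_j||\mu_{4m+1-j}|=1$. By
Lemma~\ref{MPS}(ii),
\[
 |\mu_{2m-1}|>|\mu_{2m}|\ge1\ge|\mu_{2m+1}|>|\mu_{2m+2}|.
\]
The solution $z'$ shows that $1$ is a multiplier, and its multiplicity is
even. Hence $\mu_{2m}=\mu_{2m+1}=1$, and $Y_m$ is a symplectic plane
containing $z'(0)$. In particular $z'$ is central, by (C1). A degenerate
critical point of $z_1$ or $z_{2m+1}$ would give two consecutive zero
coordinates of $z'$, which is impossible.

Suppose that $\zeta(0)$ has a nonzero component in some $Y_h$ with $h<m$,
and take the least such $h$. This component dominates under iteration of
the monodromy matrix, so $\cN(\zeta(t))=2h$ for large $t$. Reversing time
treats $h>m$ in the same way. A central solution therefore starts in $Y_m$.
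On this plane, $\mathrm d\cH$ is a nonzero multiple of the symplectic
product with $z'(0)$, so its kernel is $\R z'(0)$.
\end{proof}

\section{The global Delaunay family}\label{sec:Delaunay}

\subsection{Continuation by the energy}

We use two classical results on smooth Hamiltonian systems;
see~\cite[Chapter~9]{MHO} and~\cite[Section~4.1]{HZ}. The first is
Lyapunov's center theorem. If the only purely imaginary eigenvalues at an
equilibrium are simple eigenvalues $\pm i\omega\ne0$, then a smooth family
of periodic orbits emanates from it, tangent to the corresponding plane,
with periods tending to $2\pi/\omega$. The second is Poincar\'e's
continuation theorem. If the multiplier $1$ of a periodic orbit has
algebraic multiplicity two, then each nearby energy level contains exactly
one nearby periodic orbit with nearby period, and this orbit depends
smoothly on the energy.

\begin{proposition}\label{family}
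There is a smooth family of positive periodic orbits $\gamma_E$,
$E_*<E<0$, such that $\cH=E$ on $\gamma_E$. Its least period $T(E)$ is
continuous, and each of $U$ and $V$ has exactly two critical points per
least period. Let $\eps(E)=\min_{\gamma_E}U$. As $E\downarrow E_*$, the
orbits shrink to $z_*$ and $T(E)\to2\pi/\omega$. As $E\uparrow0$, we have
$\eps(E)\to0$ and $T(E)\to\infty$.
\end{proposition}

\begin{proof}
The characteristic equation at $z_*$ is
$\prod_{i=1}^{2m}(1-\tau_i^2\lambda^2)=pq$. Its only purely imaginary roots
are the simple roots $\pm i\omega$ given by~\eqref{frequency}, and no
coordinate of the corresponding eigenvectors vanishes. The Hessian of $\cH$
is definite on the corresponding symplectic plane. So Lyapunov's theorem
gives a family parametrized by the energy on one side of $E_*$. After
normalization, its components converge in $C^2$ to nontrivial sinusoids.
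Hence $U$ and $V$ have exactly two critical points per period.

By Lemma~\ref{Floquet} and Poincar\'e's theorem, this family extends to a
maximal open interval of energies with $E_*$ as one endpoint. The number of
critical points stays equal to two, because they are nondegenerate. In
particular, the continued period is the least period. The interval is
bounded, since $\K$ is compact. Let $E^\circ\ne E_*$ be its other endpoint.

We claim that $\eps(E)\to0$ as $E\to E^\circ$. Suppose instead that
$\eps(E_j)\ge\delta>0$ along a sequence $E_j\to E^\circ$, and write
$T_j=T(E_j)$. If $T_j\to\infty$ along a subsequence, then $U_j$ is monotone
on an interval of length $T_j/2$. Its oscillation on some subinterval of
length $\sqrt{T_j}$ then tends to zero. Suitable translates converge to a
solution with $U$ constant and positive, which must be $z_*$. The same
limit is obtained if $T_j\to0$. Both cases contradict $E^\circ\ne E_*$.

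So a subsequence converges to a positive nonconstant periodic orbit of
energy $E^\circ$, with period $\lim T_j$. By nondegeneracy, its component
$U$ has two critical points in this period, which is therefore least.
Poincar\'e's theorem gives a local family through the limit, and this
family contains $\gamma_{E_j}$ for large $j$. By local uniqueness, the two
families agree on their common interval. This extends our family beyond
$E^\circ$, a contradiction.

The only point of $\K$ with $z_1=0$ is the origin. Hence
$\dist(\gamma_E,0)\to0$, and $E^\circ=0$. Finally, if $T(E)$ stayed bounded
along a sequence $E\to0$, then by~\eqref{maximum} there would be a nonzero
limit solution passing through the origin. This is impossible, so
$T(E)\to\infty$.
\end{proof}

\subsection{Sliding the periodic family}

\begin{proposition}\label{sliding}
A positive global solution of~\eqref{ODE} with $\inf U>0$ is either the
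equilibrium or lies on one of the orbits $\gamma_E$. The function $\eps(E)$
is a strictly decreasing bijection from $(E_*,0)$ onto $(0,A)$.
\end{proposition}

\begin{proof}
Let $z$ be the solution, and let $X$ be the closure of its trajectory. Then
$X$ is a compact invariant subset of $\K\setminus\{0\}$, and $\cH$ is
constant on it. So $X$ meets at most one of the orbits $\gamma_E$. Let
$E_0$ be the energy of this orbit if there is one, and let $E_0=E_*$
otherwise.

\step{Step 1: Comparison before contact.}
We claim that, for $E_0<E<0$,
\begin{equation}\label{comparison}
 \{x-y:x\in X,\ y\in\gamma_E\}\subset\cC,\qquad\min_XU>\eps(E).
\end{equation}
For $E$ near zero, $\gamma_E$ has a point $y$ so close to the origin that
$x-y\in(0,\infty)^{4m}$ for all $x\in X$. Every solution on $\gamma_E$
returns to $y$ periodically, so (C1) gives the inclusion. The set of
$E\in(E_0,0)$ for which the inclusion holds is open, by compactness. It is
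relatively closed by (C2), because $X\cap\gamma_E=\emptyset$. Hence it is
the whole interval.

The inequality in~\eqref{comparison} also holds for $E$ near zero. If it
failed somewhere, equality would hold for some $E\in(E_0,0)$. The minimum
points $x\in X$ and $y\in\gamma_E$ would then satisfy $x_1=y_1$. Since
$z_1'=0$ at both points, \eqref{chain} would give $x_2=y_2$. This
contradicts $x-y\in\cC$.

Taking $X=\gamma_{E_0}$ in~\eqref{comparison} shows that $\eps$ is strictly
decreasing. It is continuous, and its range is $(0,A)$ by
Proposition~\ref{family}.

\step{Step 2: The case $E_0=E_*$.}
By~\eqref{comparison}, $U\ge A$. So $\ell=\log z_1$ is bounded and
nonnegative. Jensen's inequality and~\eqref{Green} give
$\ell\ge pq\,G*\ell$, where $G=c^2K*\check K$ is an even probability
density. For small $\delta>0$, the weight $w(t)=\ee^{-\delta|t|}$ satisfies
\[
 G*w\ge w\int_\R G(t)\ee^{-\delta|t|}\dd t\ge(pq)^{-1/2}w.
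\]
Hence $\int w\ell\ge\sqrt{pq}\int w\ell$. Thus $\ell=0$ and $z=z_*$.

\step{Step 3: The case $E_0>E_*$.}
Now $\gamma_{E_0}\subset X$. Suppose that $z$ does not lie on
$\gamma_{E_0}$. Let $E\downarrow E_0$ in~\eqref{comparison}. By (C2), the
difference between any translate of $z$ and any solution on $\gamma_{E_0}$
is central.

Choose $t_j$ with $\delta_j=\dist(z(t_j),\gamma_{E_0})\to0$. Let $y_j$ be
the solution on $\gamma_{E_0}$ for which $y_j(0)$ is a point nearest to
$z(t_j)$. Along a subsequence, $y_j$ converges to a solution $y$, and
\[
 \frac{z(t_j+\cdot)-y_j}{\delta_j}\longrightarrow\zeta
\]
locally uniformly, where $\zeta$ solves the variational equation along $y$.
We have $|\zeta(0)|=1$ and $\zeta(0)\perp y'(0)$. Since $z$ and $y_j$ have
the same energy, $\mathrm d\cH_{y(0)}(\zeta(0))=0$. By (C2), $\zeta$ is
central. This contradicts Lemma~\ref{Floquet}.
\end{proof}

\section{The range of periods and completion of the
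classification}\label{sec:completion}

The next inequality is a classical conformally invariant inequality on the
circle. We include a proof because we need the case of equality.

\begin{lemma}\label{circle}
Let $\nu>0$ be smooth and $T$-periodic with mean value one, and let
$\varpi=2\pi/T$. Then
\[
 \int_0^T\Bigl(\frac{\nu'}\nu\Bigr)^2\dd t\ge\varpi^2\int_0^T(\nu-1)^2\dd t.
\]
If equality holds, then $1/\nu$ is a linear combination of $1$,
$\cos\varpi t$ and $\sin\varpi t$.
\end{lemma}

\begin{proof}
We may assume $T=2\pi$. Let $\phi'=\nu$ and
$Q=\frac14\nu^2+\frac12(\nu'/\nu)'-\frac14(\nu'/\nu)^2$. For each $t_0$,
the function $\psi=\nu^{-1/2}\sin\frac12(\phi-\phi(t_0))$ solves
$-\psi''=Q\psi$. It is positive in $(t_0,t_0+2\pi)$ and vanishes at the
endpoints. So the first Dirichlet eigenvalue of $-\partial_t^2-Q$ on this
interval is zero. Testing with $\sin\frac12(t-t_0)$ gives
$\int Q\sin^2\frac12(t-t_0)\dd t\le\pi/4$. Averaging in $t_0$, we obtain
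$\int Q\le\pi/2$, which is the asserted inequality.

In the case of equality, each test function is an eigenfunction, so
$Q\equiv1/4$. Then $1/\nu$ is the sum of the squares of
$\nu^{-1/2}\sin(\phi/2)$ and $\nu^{-1/2}\cos(\phi/2)$, and both of these
solve $-\psi''=\psi/4$.
\end{proof}

\begin{proposition}\label{period}
Every period $T$ of a positive nonconstant solution of~\eqref{ODE}
satisfies $T>2\pi/\omega$.
\end{proposition}

\begin{proof}
No $z_i$ is constant, since otherwise all of them would be. Put
$\varpi=2\pi/T$ and
\[
 \nu_i=1+\tau_i\frac{z_i'}{z_i}=\frac{z_{i+1}^{p_i}}{z_i}>0,\qquad
 N_i=\int_0^T\Bigl(\frac{z_i'}{z_i}\Bigr)^2\dd t>0.
\]
The function $\nu_i$ has mean value one, and
\begin{equation}\label{logder}
 p_i\frac{z_{i+1}'}{z_{i+1}}=\frac{\nu_i-1}{\tau_i}+\frac{\nu_i'}{\nu_i}.
\end{equation}
The two terms on the right are orthogonal in $L^2(0,T)$. By
Lemma~\ref{circle}, $p_i^2N_{i+1}\ge(1+\tau_i^2\varpi^2)N_i$. Multiplying
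these $4m$ inequalities gives $pq\ge\prod_{i=1}^{2m}(1+\tau_i^2\varpi^2)$.
By~\eqref{frequency}, $\varpi\le\omega$.

If $\varpi=\omega$, then $\phi_1=1/\nu_1$ and $\phi_2=1/\nu_2$ are
trigonometric polynomials of degree exactly one. Since $p_1=1$,
identity~\eqref{logder} gives
\[
 \tau_2^{-1}\phi_1(1-\phi_2)=\tau_1^{-1}\phi_2(1-\phi_1)-\phi_1'\phi_2.
\]
Comparing the coefficients of $\ee^{2\mathrm i\varpi t}$, we get
$\tau_2^{-1}=\tau_1^{-1}+\mathrm i\varpi$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{classification}]
By Theorem~\ref{symmetry}, a solution with a nonremovable origin is radial
and has $\inf U>0$. By Proposition~\ref{sliding}, its profile is the
equilibrium or lies on exactly one orbit $\gamma_E$. Conversely, each of
these profiles defines a solution that is unbounded at the origin.

Proposition~\ref{sliding} also shows that $\eps=\eps(E)$ parametrizes the
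family, and that the energy is a continuous, strictly decreasing bijection
from $(0,A)$ onto $(E_*,0)$. By Proposition~\ref{family} and
Lemma~\ref{Floquet}, each component has exactly two critical points per
least period of the orbit, both nondegenerate. Hence this period is least
for both components, and $U$ attains its minimum once per period. This
gives the uniqueness of $(U_\eps,V_\eps)$ and of $t_0\in[0,T_\eps)$.
Finally, the continuity of $T_\eps$ and~\eqref{periods} follow from
Propositions~\ref{family} and~\ref{period}.
\end{proof}

\end{document}
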